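\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}[lem]{Definition}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Fn}{Fn}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}

\title[Small MAD families with pseudocompact hyperspaces]{Small MAD families with pseudocompact hyperspaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodrigues and Tomita proved that every countable transitive model of ZFC+CH contains a MAD family whose Isbell--Mr\'owka space has pseudocompact Vietoris hyperspace in all Cohen extensions. We derive this from an elementary ZFC fact: the hyperspace is pseudocompact whenever the family is uncountable and every set almost disjoint from uncountably many of its members is almost covered by finitely many of them. The usual diagonalization under CH gives such a family, and Cohen forcing preserves all such families. The example of Rodrigues and Tomita obtained by iterated forcing is covered as well.
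\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of Rodrigues and Tomita \cite{RT}: under CH there is a MAD family that, in every Cohen extension, is still maximal and has an Isbell--Mr\'owka space with pseudocompact hyperspace (Theorem~\ref{main}). The same argument yields their other example (Theorem~\ref{first}).

\begin{definition}
The \emph{Vietoris hyperspace} $\CL(Y)$ of a space $Y$ consists of the nonempty closed subsets of $Y$. Its topology has as a subbase the sets
\[
V^+=\{K: K\subseteq V\},\qquad W^-=\{K: K\cap W\neq\emptyset\},
\]
where $V,W\subseteq Y$ are open.
\end{definition}

A space is \emph{pseudocompact} if all its continuous real-valued functions are bounded. Ginsburg \cite{Gi} asked how pseudocompactness of $\CL(Y)$ is related to that of $Y^\omega$. Hru\v s\'ak, Hern\'andez-Hern\'andez and Mart\'inez-Ruiz \cite{HHM} studied this question for the following spaces.

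\begin{definition}
Two sets are \emph{almost disjoint} if their intersection is finite. An infinite family $\A\subseteq[\omega]^\omega$ of pairwise almost disjoint sets is an \emph{almost disjoint family}. It is \emph{MAD} if no infinite subset of $\omega$ is almost disjoint from all its members. In the \emph{Isbell--Mr\'owka space} $\Psi(\A)=\omega\cup\A$, the points of $\omega$ are isolated, and the basic neighborhoods of $A\in\A$ are the compact sets $\{A\}\cup(A\setminus m)$, $m\in\omega$.
\end{definition}

Call a MAD family $\A$ \emph{pseudocompact} if $\CL(\Psi(\A))$ is pseudocompact. The cardinals $\mathfrak p\le\mathfrak h\le\mathfrak a\le\mathfrak c$ have their usual meaning.

\begin{theorem}[\cite{HHM}]\label{hhm}
If $\mathfrak p=\mathfrak c$, all MAD families are pseudocompact. If $\mathfrak h<\mathfrak c$, some MAD family of size $\mathfrak c$ is not.
\end{theorem}

We use this only in Corollary~\ref{both}. The first pseudocompact MAD families of size less than $\mathfrak c$ were those of \cite{RT}, and further ones appear in \cite{GHRTT}. Corral and Rodrigues \cite{CR1} later obtained the Cohen example through their fin-intersecting families, and also treated random extensions. Pseudocompact MAD families are now known to exist under $\diamondsuit(\mathfrak b)$ \cite{CR2} and under $\mathfrak b=\mathfrak c$ \cite{RY}.

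The proof in \cite{RT} first reduces the problem to sequences of pairwise disjoint finite sets. It then enumerates the Cohen names for such sequences, attaches a subsequence to each name, and builds the family so that certain finite intersection requirements are forced. None of these steps is needed here. We use a single property of the family, called (L) below, which concerns only subsets of $\omega$. Its construction involves neither names nor the hyperspace, and the proof that it gives pseudocompactness involves no forcing.

The ingredients have precedents. Families with (L) are known to exist under CH: see \cite[Example 2.10]{GS} and its description in \cite[Section 2]{RRS}, and see \cite{RS} for related Luzin-type properties. The preservation argument is the standard one for Cohen indestructibility \cite{Ku,Kur}. Ultrafilter limits in the hyperspace are used in \cite{Gi,GHRTT}. The closest earlier work is that of Rodrigues and Ynone \cite{RY}. Following \cite{CR2}, they use maximal subfamilies with centered traces as candidates for accumulation points while constructing a family, and Case~1 of our Proposition~\ref{key} is a topological form of the argument for their Lemma~4.4. Our contribution is the observation that, under (L), every such maximal candidate is already an accumulation point. Thus no sequence has to be anticipated in the construction.

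We write $X\subseteq^*Y$ if $X\setminus Y$ is finite. A collection of subsets of $\omega$ has the \emph{strong finite intersection property} (SFIP) if its finite intersections are infinite. Such a collection is contained in a free ultrafilter. If it is countable, it also has a \emph{pseudointersection}, that is, an infinite set $J\subseteq\omega$ with $J\subseteq^*X$ for each member $X$. The basic facts about forcing that we use are in \cite[Chapters VII and VIII]{Ku}.

\section{A criterion for pseudocompactness}

Let $\I(\A)$ be the ideal on $\omega$ generated by $\A$ and the finite sets. Each of its members lies in a compact subset of $\Psi(\A)$. Since $\A$ is infinite and almost disjoint, $\omega\notin\I(\A)$.

\begin{definition}
An almost disjoint family $\A$ has \emph{property (L)} if it is uncountable and every $X\subseteq\omega$ with $X\notin\I(\A)$ is almost disjoint from only countably many members of $\A$.
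\end{definition}

Such a family is MAD: an infinite set has infinite intersection with some member of $\A$, whether or not it belongs to $\I(\A)$.

\begin{theorem}\label{criterion}
If $\A$ has property (L), then $\CL(\Psi(\A))$ is pseudocompact.
\end{theorem}

This follows from Proposition~\ref{key} and the next standard lemma. An \emph{accumulation point} of a sequence is a point each of whose neighborhoods contains the $n$th term for infinitely many $n$.

\begin{lem}\label{dense}
If every sequence of nonempty finite subsets of $\omega$ has an accumulation point in $\CL(\Psi(\A))$, then $\CL(\Psi(\A))$ is pseudocompact.
\end{lem}

\begin{proof}
The nonempty finite subsets of $\omega$ are dense in the hyperspace. Indeed, if $V^+\cap W_0^-\cap\dots\cap W_k^-$ is nonempty, we obtain an element of it by choosing a natural number from each $V\cap W_i$. So if $f\colon\CL(\Psi(\A))\to\mathbb R$ is continuous and unbounded, there are nonempty finite $C_n\subseteq\omega$ with $|f(C_n)|>n$. Since $f$ is locally bounded, this sequence has no accumulation point.
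\end{proof}

\section{Finding accumulation points}

\begin{prop}\label{key}
If $\A$ has property (L), then every sequence $(C_n:n\in\omega)$ of nonempty finite subsets of $\omega$ has an accumulation point in $\CL(\Psi(\A))$.
\end{prop}

\begin{proof}
For $W,K\subseteq\Psi(\A)$, put
\begin{align*}
N(W)&=\{n\in\omega: C_n\cap W\neq\emptyset\},\\
\F(K)&=\{N(W): W\text{ is open and }W\cap K\neq\emptyset\}.
\end{align*}
Call $K$ \emph{good} if $\F(K)$ has the SFIP. The empty set is good, and so is the union of a chain of good sets. By Zorn's lemma there is a maximal good set $K$. It is closed, because $\F(\overline K)=\F(K)$. We show that $K$ is an accumulation point.

\medskip
\textbf{Case 1:} $K$ is uncountable. Fix a free ultrafilter $\U\supseteq\F(K)$. If $K\in W^-$, then $\{n:C_n\in W^-\}=N(W)\in\U$. It therefore suffices to prove that $\{n:C_n\subseteq V\}\in\U$ for each open $V\supseteq K$.

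Suppose not, and choose $x_n\in C_n\setminus V$ for all $n$ in some member of $\U$. The set $\omega\setminus V$ is almost disjoint from each of the uncountably many $A\in K\cap\A$. By (L), it belongs to $\I(\A)$, so it lies in a compact set. Hence the points $x_n$ have a $\U$-limit $x$, and $x\notin V$ since $V$ is open. Now $N(W)\in\U$ for every open $W\ni x$. Thus $\F(K\cup\{x\})\subseteq\U$, contradicting the maximality of $K$.

\medskip
\textbf{Case 2:} $K$ is countable, possibly finite or empty. Each member of $\F(K)$ contains one of the countably many sets $N(W)$, where $W$ is a basic neighborhood of a point of $K$. So $\F(K)$ has a pseudointersection $J$. If $K\in W^-$, then $C_n\in W^-$ for all but finitely many $n\in J$. We claim that also, for each open $V\supseteq K$, we have $C_n\subseteq V$ for all but finitely many $n\in J$.

Suppose not, and choose $x_n\in C_n\setminus V$ for infinitely many $n\in J$. Since $\A$ is MAD, there is an infinite set $J'$ of these indices such that $(x_n:n\in J')$ is either constant, or injective with range contained in a member of $\A$. In both cases it converges to a point $x$, and $x\notin V$. Then $J'$ is a pseudointersection of $\F(K\cup\{x\})$, again contradicting maximality.

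The claim fails for $V=\emptyset$, so $K\neq\emptyset$. Hence $K\in\CL(\Psi(\A))$, and $(C_n:n\in J)$ converges to $K$.
\end{proof}

\section{The iterated forcing example}

We recall the iteration used in \cite{RT}, a version of Hechler's method for adding a small MAD family \cite{He}. For a countable almost disjoint family $\mathcal B$, let $\mathbb Q_{\mathcal B}$ be the countable poset $[\omega]^{<\omega}\times[\mathcal B]^{<\omega}$, where $(t,E)\le(s,F)$ means that $t\supseteq s$, $E\supseteq F$ and $(t\setminus s)\cap\bigcup F=\emptyset$.

Start with an almost disjoint family $\{A_n:n\in\omega\}$ and iterate with finite supports. At stage $\alpha\in[\omega,\omega_1)$, force with $\mathbb Q_{\A_\alpha}$, where $\A_\alpha=\{A_\xi:\xi<\alpha\}$, and let $A_\alpha$ be the union of the first coordinates of the generic filter. The resulting forcing $\mathbb P_{\omega_1}$ is c.c.c.

\begin{theorem}\label{first}
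Let $M$ be a countable transitive model of ZFC, and let $G$ be $\mathbb P_{\omega_1}$-generic over $M$. In $M[G]$, the family $\A=\{A_\alpha:\alpha<\omega_1\}$ is MAD, has size $\omega_1$, and $\CL(\Psi(\A))$ is pseudocompact.
\end{theorem}

\begin{proof}
Write $M[G_\alpha]$ for the model at stage $\alpha$. A condition $(s,F)$ forces $A_\alpha\cap A\subseteq s$ for all $A\in F$, so $A_\alpha$ is almost disjoint from the earlier sets. Let $X\in M[G_\alpha]$ be a subset of $\omega$ outside $\I(\A_\alpha)$. Any $(s,F)$ can be extended by adding to $s$ an arbitrarily large element of $X\setminus\bigcup F$, so $A_\alpha\cap X$ is infinite. In particular, $A_\alpha$ is infinite.

By the c.c.c., every $X\subseteq\omega$ in $M[G]$ belongs to $M[G_\gamma]$ for some infinite $\gamma<\omega_1$. If $X\notin\I(\A)$, then $A_\alpha\cap X$ is infinite for all $\alpha\ge\gamma$. Thus $\A$ has (L), and Theorem~\ref{criterion} applies.
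\end{proof}

\section{The example in Cohen extensions}

A \emph{Cohen extension} of $M$ is a generic extension by $\Fn(\kappa,2)$, the poset of finite partial functions from $\kappa$ to $2$, where $\kappa$ is any infinite cardinal of $M$.

\begin{lem}\label{ch}
Under CH, there is a family of size $\omega_1$ with property (L).
\end{lem}

\begin{proof}
Enumerate $\mathcal P(\omega)$ as $\{X_\xi:\xi<\omega_1\}$ with $X_0=\omega$, and let $\{A_n:n\in\omega\}$ partition $\omega$ into infinite sets. At stage $\alpha\in[\omega,\omega_1)$, list $\A_\alpha=\{A_\xi:\xi<\alpha\}$ as $(B_n:n\in\omega)$. List the nonempty collection $\{X_\xi:\xi<\alpha\}\setminus\I(\A_\alpha)$ as $(Y_n:n\in\omega)$, repeating each set infinitely often. Choose
\[
k_n\in Y_n\setminus(B_0\cup\dots\cup B_n),\qquad k_n\ge n,
\]
and put $A_\alpha=\{k_n:n\in\omega\}$. This set is almost disjoint from every $B_n$ and has infinite intersection with every $Y_n$.

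Let $\A=\{A_\alpha:\alpha<\omega_1\}$. If $X_\xi\notin\I(\A)$, then $A_\alpha\cap X_\xi$ is infinite for all infinite $\alpha>\xi$. So $\A$ has (L).
\end{proof}

\begin{lem}\label{cohen}
Let $M$ be a countable transitive model of ZFC. If $\A$ has property (L) in $M$, then it has property (L) in every Cohen extension $M[G]$.
\end{lem}

\begin{proof}
By the c.c.c., $\A$ remains uncountable. Let $X\in M[G]$ be a subset of $\omega$ outside $\I(\A)$. Again by the c.c.c., there is $S\subseteq\kappa$, countable in $M$, such that $X$ has a name $\dot X$ for the countable poset $P=\Fn(S,2)$. The filter $H=G\cap P$ is $P$-generic over $M$. In $M$, define for $p\in P$
\[
X_p=\{k\in\omega:\exists q\le p\ (q\Vdash_P \check k\in\dot X)\}.
\]
Let $\mathcal B$ consist of those $A\in\A$ that are almost disjoint from some $X_p\notin\I(\A)$. Since $P$ is countable and (L) holds in $M$, the set $\mathcal B$ is countable in $M$.

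Suppose that $A\in\A$ is almost disjoint from $X$. Choose $m\in\omega$ and $p\in H$ with $p\Vdash_P\check A\cap\dot X\subseteq\check m$. Then $A\cap X_p\subseteq m$. Moreover $X\subseteq X_p$, because $p\in H$, and so $X_p\notin\I(\A)$. Hence $A$ belongs to the countable set $\mathcal B$.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a countable transitive model of ZFC+CH. There is a MAD family $\A$ of size $\omega_1$ in $M$ such that, in $M$ and in every Cohen extension of $M$, the family $\A$ is MAD and $\CL(\Psi(\A))$ is pseudocompact.
\end{theorem}

\begin{proof}
Take $\A$ from Lemma~\ref{ch}, applied in $M$. By Lemma~\ref{cohen}, it has (L) in each of these models. It is therefore MAD in each of them, and Theorem~\ref{criterion} applies there.
\end{proof}

As in \cite{RT}, both kinds of MAD family can then occur in one model.

\begin{cor}\label{both}
If ZFC is consistent, then so is the existence of a pseudocompact MAD family of size $\omega_1<\mathfrak c$ together with a MAD family of size $\mathfrak c$ that is not pseudocompact.
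\end{cor}

\begin{proof}
Use Theorem~\ref{main} with $\kappa=\omega_2$. In the extension, $\mathfrak h\le\mathfrak a=\omega_1<\mathfrak c$, so Theorem~\ref{hhm} supplies the second family.
\end{proof}

\section{Conclusions}

Both examples of \cite{RT} follow from Theorem~\ref{criterion}. By Lemma~\ref{cohen}, the family of Theorem~\ref{first} also stays pseudocompact in all further Cohen extensions. Case~2 of Proposition~\ref{key} uses only that $\A$ is MAD, so the full strength of (L) is needed just once, for uncountable maximal good sets. The argument does not settle the following questions, from \cite{HHM} and \cite{RT} respectively.

\begin{prob}
Does ZFC prove that a pseudocompact MAD family exists?
\end{prob}

\begin{prob}
Must a MAD family of size $\omega_1$ be pseudocompact?
\end{prob}

\end{document}
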